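\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{recall}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape\ }{\par\medskip}

\begin{document}

\title{Subspace Search and Strong Blocking Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A(n,q)$ and $M(n,q)$ be the numbers of adaptive and non-adaptive subspace queries needed to find an unknown 1-dimensional subspace of $\GF(q)^n$. We show that $A(n,q)=(q-1)(n-1)+1$ for all $n\ge2$ and all $q$. For fixed $n\ge3$ and large $q$ we prove
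\[
M(n,q)\ge (n-1)q+c\,q^{1-\frac1{n-1}},
\]
where $c>0$ is absolute. The exponent is best possible for $n=3$ and $n=4$. Over prime fields the bound improves to $(n-\frac34-o(1))q$.

For the minimum size $\sigma(n,q)$ of a strong blocking set in $\PG(n-1,q)$, that is, the minimum length of an $n$-dimensional minimal code, we obtain
\[
\sigma(n,q)\ge (n-1)\left(q+q^{1-\frac1{n-1}-o(1)}\right)
\]
as $q\to\infty$, uniformly in $n\ge3$. In high dimension the earlier lower bounds were all below $(q+2)n$.
\end{abstract}

\section{Introduction}

A marked element of an $m$-element set can be found with $\lceil\log_2 m\rceil$ subset queries, and it makes no difference whether they are asked one by one or all at once. H\'eger, Patk\'os and Tak\'ats \cite{HPT} introduced the following version for vector spaces. A 1-dimensional subspace $\vv$ of $V=\GF(q)^n$ is marked. A query is a subspace $U$, and the answer is YES or NO according to whether $U$ contains $\vv$. The least number of queries that always determine $\vv$ is denoted by $A(n,q)$ if they may depend on earlier answers (\textit{adaptive search}), and by $M(n,q)$ if they may not (\textit{non-adaptive search}). A set of queries that solves the non-adaptive problem is a \textit{separating system}. The main results of \cite{HPT} are
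\[
\log_2\frac{q^n-1}{q-1}\le A(n,q)\le(q-1)(n-1)+1,\qquad
(1-o(1))(n-1)q\le M(n,q)\le 2nq,
\]
where $q\to\infty$ in the $o(1)$ term. More is proved there for $n=3$: we have $A(3,q)=2q-1$, this is less than $M(3,q)$ for large $q$, and $M(3,q)=2q+2\sqrt q$ for large squares $q$.

The non-adaptive problem has since been studied mostly in a geometric form, which also appears in \cite{HPT}. A set of points of $\PG(n-1,q)$ is a \textit{strong blocking set} \cite{DGMP} if it meets every hyperplane in a spanning set of that hyperplane. Let $\sigma(n,q)$ be the minimum size of such a set. Dually, it is a system of hyperplane queries whose YES answers alone determine $\vv$, so $M(n,q)\le\sigma(n,q)$. The number $\sigma(n,q)$ is also the minimum length of a minimal linear code of dimension $n$ \cite{ABN,TQLZ}.

It is known that $\sigma(n,q)\le2n(q+1)$, and the refinements of this bound keep the factor $2$ when $n$ and $q$ are large \cite{FSz,HN,BDGP}. Alfarano, Borello, Neri and Ravagnani \cite{ABNR} proved $\sigma(n,q)\ge(n-1)(q+1)$. For fixed $q$ and large $n$, Bishnoi, D'haeseleer, Gijswijt and Potukuchi \cite{BDGP} and Scotti \cite{Sc} raised this to $(q+c_q)n$, where $c_q<2$; see \cite{BK} for a recent account. For fixed $n\ge4$, a second term of order $q^{2/3}$ can be read off from the work of Bar\'at and Storme \cite{BaSt} on multiple blocking sets. None of these lower bounds applies to $M(n,q)$.

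In Section~\ref{sec:fixed} we keep $n$ fixed and extend the planar lower bounds to every dimension.

\begin{theorem}\label{thm:fixed}
Let $n\ge3$ be fixed. For all sufficiently large $q$ we have
\[
M(n,q)\ge(n-1)q+2^{-12}q^{1-\frac1{n-1}}.
\]
If $q$ runs through the primes, then $M(n,q)\ge(n-\frac34)q-O(1)$.
\end{theorem}

The exponent $1-\frac1{n-1}$ cannot be increased for $n=3$ or $n=4$. The key step is that a small separating system is almost a strong blocking set. In the plane, a result of this kind is due to H\'eger and Tak\'ats \cite{HT}.

\begin{theorem}\label{thm:transfer}
For every $n\ge3$ there is a constant $C_n$ such that $M(n,q)\le(n-\frac34)q$ implies $\sigma(n,q)\le M(n,q)+C_n$.
\end{theorem}

In Section~\ref{sec:general} we allow $n$ to be arbitrary. First we settle the adaptive problem, by a short reduction to a classical theorem on affine blocking sets.

\begin{theorem}\label{thm:ad}
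For every $n\ge2$ and every prime power $q$ we have $A(n,q)=(q-1)(n-1)+1$.
\end{theorem}

With Theorem~\ref{thm:fixed}, this shows that $A(n,q)<M(n,q)$ for every $n\ge3$ and all large $q$. It also gives the lower bound in the next theorem.

\begin{theorem}\label{thm:nonad}
There is an absolute constant $C$ such that for every $n\ge2$ and every prime power $q$ we have $(q-1)(n-1)+1\le M(n,q)\le(2q-\frac12\ln q+C)n$.
\end{theorem}

Most of our work goes into the last result. It replaces the constant $c_q$ above by $q^{1-o(1)}$.

\begin{theorem}\label{thm:strong}
For every $\gamma>0$ there is a $q_0$ such that for all $q\ge q_0$ and all $n\ge3$ we have
\[
\sigma(n,q)\ge(n-1)\left(q+q^{1-\frac1{n-1}-\gamma}\right).
\]
\end{theorem}

Thus $\sigma(n,q)-(n-1)q=nq^{1-o(1)}$ whenever both $n$ and $q$ tend to infinity. We do not determine the leading constant of $M(n,q)$ or $\sigma(n,q)$ in this range; it remains between $1$ and $2$.

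We close the Introduction with some notation. Throughout, $t=n-1$, and dimensions are vector space dimensions. We regard a strong blocking set as a set $S$ of pairwise non-proportional nonzero linear forms on $V$, and call its elements points of the dual space $V^*$. The defining property then reads as follows: \textit{for any two independent vectors $a,b\in V$ there is an $s\in S$ with $s(a)=0\ne s(b)$.} For $v\in V$ we write
\[
Z(v)=|\{s\in S: s(v)=0\}|.
\]
When $Z$ is used as a random variable, $v$ is uniform on $V$, so $\EE Z=|S|/q$.

\section{Projective spaces, the case of fixed $n$}\label{sec:fixed}

This section contains the proofs of Theorems~\ref{thm:fixed} and~\ref{thm:transfer}. All our lower bounds start from the following theorem, which we state in its dual form.

\begin{theorem}[Jamison \cite{J}; Brouwer, Schrijver \cite{BrS}]\label{thm:jamison}
Let $k\ge1$. If the union of $m$ hyperplanes of $\PG(k,q)$ misses exactly one point, then $m\ge k(q-1)+1$.
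\end{theorem}

For a subspace $L\le V^*$, the \textit{class} of $s\in S\setminus L$ \textit{modulo $L$} is the set $S\cap(\spn{L,s}\setminus L)$. The classes partition $S\setminus L$. The facts in the next lemma are known; see \cite{ABNR,HN}.

\begin{lemma}\label{lem:basic}
Let $S$ be a strong blocking set of size $N$, and let $L$ be a proper subspace of $V^*$. Then
\begin{enumerate}
\item[(a)] $Z(v)\ge t$ for every $v\in V$;
\item[(b)] $|S\cap L|<N-t(q-1)$, and consequently $N>tq$;
\item[(c)] there are at least $(t-\dim L)(q-1)$ classes modulo $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For $b\ne0$, the kernels of the forms with $s(b)\ne0$ cover every 1-subspace of $V$ except $\spn b$. Hence $N-Z(b)>t(q-1)$ by Theorem~\ref{thm:jamison}, which gives (b). For (c) we may assume $\dim L<t$. Apply the same argument inside the annihilator of $L$, where all forms of one class define the same hyperplane.
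\end{proof}

If $S$ is very small, then many of its pairs lie on lines containing many points of $S$. We use these lines to build a hyperplane that violates (b).

\begin{lemma}\label{lem:low}
For all $n\ge3$ and all $q$ we have
\[
\sigma(n,q)\ge t(q-1)+\min\left\{\frac q{128t},\ 2^{-11}q^{1-1/t}\right\}.
\]
\end{lemma}

\begin{proof}
Let $S$ be a strong blocking set of size $N=t(q-1)+\delta$, and assume $\delta\le q/(128t)$. Then $N\le2tq$ and $\EE(Z-t)\le\delta/q$. Put $r=tq/(16\delta)\ge8t^2$. Call a line \textit{rich} if it contains more than $r$ points of $S$, and \textit{poor} otherwise.

Suppose that $s,s'\in S$ span a poor line. Given $s(v)=s'(v)=0$, the expected number of forms of $S$ off this line that vanish at $v$ is at most $2t$. So $Z\le2r$ holds with conditional probability at least $1-2t/r\ge1-1/(4t)$. On the other hand, $t\le Z\le2r$ implies $Z(Z-1)\le t(t-1)+3r(Z-t)$. If $\Pi$ is the number of ordered pairs spanning poor lines, we get
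\[
\frac{\Pi}{q^2}\left(1-\frac1{4t}\right)\le\EE\left(Z(Z-1)\mathbf 1_{Z\le2r}\right)\le t(t-1)+\frac{3r\delta}q\le t^2\left(1-\frac3{4t}\right).
\]
As $t^2q^2\le N(N-1)$, it follows that $\Pi\le(1-\frac1{2t})N(N-1)$. So the graph on $S$ whose edges are the pairs spanning rich lines has at least $Nq/4$ edges.

Repeat the following two operations as long as possible: delete a vertex of degree less than $q/8$; delete the remaining edges of a rich line that has lost at least half of its points. The first operation removes less than half of the original edges in total, and the second at most a quarter. Hence a nonempty vertex set $S'$ survives. Every degree is now at least $q/8$, and every remaining edge spans a line with more than $r/2$ points of $S'$.

Let $L$ be a proper subspace containing $m\ge1$ points of $S'$. By Lemma~\ref{lem:basic}(b), $m<\delta\le q/16$. Therefore at least $mq/16$ edges leave $L$, and some $s\in S'\setminus L$ has at least $m/(32t)$ neighbours in $L$. The lines joining $s$ to them are distinct, and each contains at least $r/4$ points of $S'\setminus\{s\}$. Thus
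\[
|S'\cap\spn{L,s}|\ge\frac{mr}{128t}=m\cdot\frac q{2^{11}\delta}.
\]
Starting from a point and doing this $t-1$ times, we reach a hyperplane. By Lemma~\ref{lem:basic}(b) again, $(2^{-11}q/\delta)^{t-1}<\delta$, and so $\delta>2^{-11}q^{1-1/t}$.
\end{proof}

The remaining arguments of this section use polynomials in $X=(X_1,\dots,X_n)$. For $\alpha\in\mathbb N^n$ put $|\alpha|=\sum_i\alpha_i$ and $(X^q-X)^\alpha=\prod_i(X_i^q-X_i)^{\alpha_i}$. The following expansion is standard; see Bruen \cite{Br} and Ball and Serra \cite{BaSe}.

\begin{lemma}\label{lem:expand}
Suppose that $\Psi\in\GF(q)[X]$ has degree less than $(t+1)q$ and vanishes to order at least $t$ at every vector of $V$. Then
\[
\Psi=\sum_{|\alpha|=t}(X^q-X)^\alpha G_\alpha\qquad\text{with}\quad\deg G_\alpha\le\deg\Psi-tq.
\]
Any polynomial has at most one expansion of this shape with all $\deg G_\alpha<q$.
\end{lemma}

\begin{proof}
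The polynomials $(X^q-X)^\alpha X^\nu$ with all $\nu_i<q$ have the leading monomials $X^{q\alpha+\nu}$. So they form a basis of $\GF(q)[X]$, and the expansion of $\Psi$ uses only elements of degree at most $\deg\Psi$. The ideal $\mathcal I$ generated by the $X_i^q-X_i$ is the product of the maximal ideals of the vectors of $V$. These are pairwise comaximal, so $\Psi\in\mathcal I^t$. Finally, $\mathcal I^t$ is spanned by the basis elements with $|\alpha|\ge t$.
\end{proof}

For prime fields we combine this with the lacunary polynomial argument that Blokhuis \cite{Bl} and Ball \cite{Ball} used in the plane.

\begin{lemma}\label{lem:prime}
If $n\ge3$ and $p>4t$ is a prime, then $\sigma(n,p)>tp+p/4$.
\end{lemma}

\begin{proof}
Suppose that $S$ is a strong blocking set of size $N\le tp+p/4$. Since $\EE Z<t+1$, some $a\ne0$ has $Z(a)=t$. The $t$ forms vanishing at $a$ are independent, so there is a vector $b$ at which exactly one of them vanishes. Choose coordinates in which $a,b$ are the first two basis vectors and this form is $X_3$.

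Expand $\prod_{s\in S}s$ by Lemma~\ref{lem:expand}, substitute $X_1=1$, $X_2=x$ and $X_i=0$ for $i\ge4$, and compare the coefficients of $X_3$. This gives
\[
\prod_{s\in S\setminus\{X_3\}}s(a+xb)=(x^p-x)^{t-1}f(x),\qquad f=(x^p-x)g+h,
\]
where $\deg g,\deg h\le p/4$. The left side has degree $N-Z(b)>t(p-1)$, so $\deg f>p-t>3p/4$ and $g\ne0$. Its root $0$ has multiplicity exactly $t-1$, so $h\ne0$.

All roots of $f$ lie in $\GF(p)$ and are therefore roots of $h$. Thus $\gcd(f,f')$ has degree at least $\deg f-p/4>p/2$. It divides
\[
f'g-fg'=(h-xg)'g-(h-xg)g',
\]
which has degree at most $p/2$. Hence $(f/g)'=0$. As $\deg f>\deg g$, the polynomial $f$ has a root $x$ of multiplicity at least $p$. Then $Z(a+xb)\ge p$, contrary to Lemma~\ref{lem:basic}(b).
\end{proof}

To pass to arbitrary separating systems we need two more results.

\begin{theorem}[Dvir, Kopparty, Saraf, Sudan \cite{DKSS}]\label{thm:dkss}
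The order of vanishing of a nonzero polynomial $P\in\GF(q)[X]$, averaged over the vectors of $V$, is at most $\deg P/q$.
\end{theorem}

\begin{theorem}[Lang, Weil \cite{LW}]\label{thm:lw}
An irreducible polynomial $P\in\GF(q)[X]$ has at most $q^{n-1}+O(q^{n-3/2})$ zeros in $V$, where the implied constant depends only on $n$ and $\deg P$.
\end{theorem}

We can now prove the second theorem of the Introduction.

\begin{recall}{thm:transfer}
For every $n\ge3$ there is a constant $C_n$ such that $M(n,q)\le(n-\frac34)q$ implies $\sigma(n,q)\le M(n,q)+C_n$.
\end{recall}

\begin{proof}
Implied constants depend only on $n$, and we may assume that $q$ is large. Take a separating system of $M(n,q)\le tq+q/4$ proper subspaces. Let $S$ be a set of forms defining its hyperplanes, and put $\Phi=\prod_{s\in S}s$.

Call a 1-subspace $\spn v$ \textit{deficient} if $Z(v)<t$. The queries that are not hyperplanes contain $O(q^{t-1})$ 1-subspaces altogether. Any other 1-subspace is determined by the forms of $S$ vanishing on it, so at most $\sum_{j<t}\binom{|S|}j$ of those are deficient. Hence there are $O(q^{t-1})$ deficient 1-subspaces, which is a fraction $O(1/q)$ of all. It follows that $|S|=q\,\EE Z\ge tq-O(1)$. In particular, at most $q/4+O(1)$ queries are not hyperplanes.

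\begin{claim}\label{clm:mult}
There is a nonzero homogeneous polynomial $Q_0$ of degree $O(1)$ such that
\begin{equation}\label{eq:Q0}
\Phi Q_0=\sum_{|\alpha|=t}(X^q-X)^\alpha H_\alpha,\qquad\deg H_\alpha\le q/4+O(1),
\end{equation}
and no irreducible factor of $Q_0$ divides every $H_\alpha$.
\end{claim}

\noindent\textit{Proof of Claim.}
Let $d=\lfloor q/3\rfloor$. Let $\mathcal Q$ be the space of homogeneous polynomials of degree $d$ that vanish to order at least $t$ on every deficient 1-subspace. Each such 1-subspace imposes $O(1)$ linear conditions. So $\mathcal Q$ has codimension $O(q^{t-1})$ in a space of dimension $\binom{d+t}t$, and $\mathcal Q\ne0$.

For $Q\in\mathcal Q$, Lemma~\ref{lem:expand} gives $\Phi Q=\sum(X^q-X)^\alpha G_\alpha(Q)$ with $\deg G_\alpha(Q)\le q/4+d$. For $Q,Q'\in\mathcal Q$ we obtain two expansions of $\Phi QQ'$ whose coefficients have degree at most $q/4+2d<q$. By uniqueness, $G_\alpha(Q)Q'=G_\alpha(Q')Q$. Thus the rational functions $G_\alpha(Q)/Q$ do not depend on $Q\ne0$.

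Let $Q_0$ be their least common denominator, let $d_0=\deg Q_0$, and put $H_\alpha=Q_0G_\alpha(Q)/Q$. Then the identity in \eqref{eq:Q0} holds, $\deg H_\alpha\le q/4+d_0$, and no irreducible factor of $Q_0$ divides every $H_\alpha$. Moreover, $Q_0$ divides every member of $\mathcal Q$. So it is homogeneous, and
\[
\binom{d+t}t-O(q^{t-1})\le\binom{d-d_0+t}t\le\left(1-\frac{d_0}{d+t}\right)\binom{d+t}t.
\]
Therefore $d_0=O(1)$.\hfill$\blacksquare$

\begin{claim}\label{clm:linear}
The polynomial $Q_0$ is a product of linear forms over $\GF(q)$.
\end{claim}

\noindent\textit{Proof of Claim.}
Let $P$ be an irreducible factor of $Q_0$, of degree $m$. For $b\in V$ put $H_b=\sum_\alpha b^\alpha H_\alpha$. Choose $b$ so that $P(b)\ne0$, the derivative of $P$ in direction $b$ is nonzero, and $P\nmid H_b$. This is possible because each condition fails only on zeros of a nonzero polynomial in $b$ of bounded degree. For the second condition, note that an irreducible polynomial over a finite field has a nonzero partial derivative.

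For $a\in V$, equation \eqref{eq:Q0} gives
\[
(\Phi Q_0)(a+xb)=(x^q-x)^tH_b(a+xb).
\]
So every root of $P(a+xb)$ outside $\GF(q)$ is a root of $H_b(a+xb)$. By the choice of $b$, the discriminant of $P(a+xb)$ is a nonzero polynomial in $a$ of bounded degree. Hence $P(a+xb)$ has $m$ distinct roots for all but a fraction $O(1/q)$ of the vectors $a$. By Theorem~\ref{thm:lw}, on average at most $1+o(1)$ roots lie in $\GF(q)$. The average number of distinct common roots is therefore at least $m-1-o(1)$.

The resultant of $P(a+xb)$ and $H_b(a+xb)$ with respect to $x$ is a nonzero polynomial in $a$ of degree at most $m\deg H_b$. Its order of vanishing at $a$ is at least the corank of the Sylvester matrix there, and so at least the number of distinct common roots. Theorem~\ref{thm:dkss} now yields $m-1\le m/4+o(1)$, that is, $m=1$.\hfill$\blacksquare$
\medskip

It remains to show that $S$ and the factors of $Q_0$ together form a strong blocking set. The polynomial $\Psi=\Phi Q_0$ vanishes to order at least $t$ on $V$, so Lemma~\ref{lem:expand} applies to it in any coordinate system. Given independent vectors $a,b$, choose coordinates in which they are the first two basis vectors. Write $\Psi=\Psi_0\Psi_1$, where $\Psi_0$ is the product of the linear factors vanishing at both $a$ and $b$. Then $\Psi_0$ is a homogeneous polynomial in $X_3,\dots,X_n$.

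Fix a monomial occurring in $\Psi_0$. For $x\in\GF(q)$, its coefficient in $\Psi(1,x,X_3,\dots,X_n)$ is a fixed nonzero multiple of $\Psi_1(a+xb)$. In the expansion of $\Psi$, this substitution kills all terms with $\alpha_1+\alpha_2>0$. Hence the function $x\mapsto\Psi_1(a+xb)$ agrees on $\GF(q)$ with a polynomial of degree at most $q/4+O(1)$.

Say that a query \textit{cuts out} a 1-subspace $\uu$ if it meets $\spn{a,b}$ exactly in $\uu$. Two 1-subspaces of $\spn{a,b}$ that are not cut out receive the same answers. So at least $q$ of them are cut out, and at least $3q/4-O(1)$ are cut out by hyperplanes. Thus our function has at least $3q/4-O(1)$ zeros, and it vanishes identically. In particular $\Psi_1(a)=0$, so some linear factor $s$ of $\Psi$ satisfies $s(a)=0\ne s(b)$.
\end{proof}

Theorem~\ref{thm:transfer} says that $M(n,q)\ge\min\{(n-\frac34)q,\ \sigma(n,q)-C_n\}$. Together with Lemmas~\ref{lem:low} and~\ref{lem:prime}, this proves Theorem~\ref{thm:fixed}.

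For $n=3$ the exponent in Theorem~\ref{thm:fixed} is attained by the formula $M(3,q)=2q+2\sqrt q$ quoted above. For $n=4$ and $q=r^3$, Bartoli, Cossidente, Marino and Pavese \cite{BCMP} constructed a strong blocking set of size $3(r+1)(r^2+1)$. So we obtain the following.

\begin{corollary}
If $q$ runs through the cubes, then $M(4,q)=3q+\Theta(q^{2/3})$. The ratio $M(4,q)/q$ does not converge as $q$ runs through all prime powers.
\end{corollary}

\section{General bounds}\label{sec:general}

Here we prove Theorems~\ref{thm:ad}, \ref{thm:nonad} and~\ref{thm:strong}.

\begin{recall}{thm:ad}
For every $n\ge2$ and every prime power $q$ we have $A(n,q)=(q-1)(n-1)+1$.
\end{recall}

\begin{proof}
The upper bound is \cite[Theorem 1.3]{HPT}. For the lower bound, let an Adversary answer NO whenever this is consistent with the earlier answers. A YES answer is then given only to a query containing all remaining candidates. So the candidates are always exactly the 1-subspaces outside the queries answered NO. When the search ends, a single candidate $\vv$ is left. Extend each query answered NO to a hyperplane not containing $\vv$. These hyperplanes miss only $\vv$, and Theorem~\ref{thm:jamison} applies.
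\end{proof}

For the next theorem we take random pencils of hyperplanes as in \cite{HPT}, but leave several members of each pencil unasked.

\begin{recall}{thm:nonad}
There is an absolute constant $C$ such that for every $n\ge2$ and every prime power $q$ we have $(q-1)(n-1)+1\le M(n,q)\le(2q-\frac12\ln q+C)n$.
\end{recall}

\begin{proof}
The lower bound holds because $A(n,q)\le M(n,q)$. For the upper bound we may assume that $q$ is large, since $M(n,q)\le2nq$. Put $j=\lceil\frac12\ln q\rceil$, $\eta=j^2/(q\ln q)$ and $m=\lfloor2n/(1-\eta)\rfloor$. Fix $q+1-j$ of the 1-subspaces of $\GF(q)^2$, and ask their preimages under $m$ independent uniformly random linear maps $V\to\GF(q)^2$.

One map fails to separate $\spn u\ne\spn v$ in three cases: both images are zero, both span the same chosen 1-subspace, or both span 1-subspaces that were not chosen. The images are independent and uniform, so this has probability
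\[
\frac{1+(q-1)^2(q+1-j+j^2)}{q^4}\le\frac1q\left(1+\frac{j^2}q\right)\le q^{-(1-\eta)}.
\]
There are fewer than $q^{2n-1}$ pairs, and $m(1-\eta)\ge2n-1$. Hence some choice of the maps separates all pairs. The number of queries is at most
\[
m(q+1-j)\le2n\left(q-j+\frac{j^2}{\ln q}+O(1)\right)=2n\left(q-\frac14\ln q+O(1)\right).\qedhere
\]
\end{proof}

We turn to Theorem~\ref{thm:strong}. Lemma~\ref{lem:low} takes care of the dimensions below a small power of $q$, and the following statement covers the rest.

\begin{theorem}\label{thm:high}
Let $0<\beta<1/5$. If $q$ is large enough in terms of $\beta$ and $t\ge q^\beta$, then $\sigma(n,q)>(1+q^{-\beta})tq$.
\end{theorem}

The idea is as follows. If the events $s(v)=0$ were independent, then $Z$ would be nearly Poisson with mean barely above $t$, and it would sometimes be less than $t$. We compare the generating function of $Z$ with the Poisson one on a circle in the complex plane. The error is a sum over sets in which every element takes part in a linear dependence. Parts (b) and (c) of Lemma~\ref{lem:basic} make this sum small, and we reach a contradiction with part (a).

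Until the end of the proof we use the parameters
\[
\eps=q^{-\beta},\qquad\rho=\eps^{1/4},\qquad r=\rho^{-1/2},\qquad\ell=\lceil8/\beta\rceil,
\]
so that $\rho^\ell\le q^{-2}$. We assume that $t\ge1/\eps$ and that $S$ is a strong blocking set of size $N$, where $tq<N\le(1+\eps)tq$. All $O(\cdot)$ and $o(\cdot)$ estimates refer to $q\to\infty$ with $\beta$ fixed, and are uniform in everything else.

Let $T\subseteq S$ and $L\le V^*$. A point $s\in T$ is \textit{free in $T$ modulo $L$} if $s\notin L$ and its class contains no other point of $T$. Otherwise it is \textit{tied}. A tied point stays tied when $L$ is enlarged. Let $\tau_T(L)$ be the number of tied points of $T$. A class is \textit{large} if it has at least $r$ points, and $B(L)$ denotes the number of points of $S$ in large classes.

\begin{lemma}\label{lem:classes}
Let $L\le V^*$.
\begin{enumerate}
\item[(a)] If $L\ne V^*$, then $|S\cap L|\le2\eps tq$.
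\item[(b)] $B(L)\le\tau_S(L)\le2q\dim L+4\eps tq$.
\item[(c)] If $\dim L\le t/2$, then at most $2\eps tq$ points of $S$ lie in $L$ or in classes with more than $q$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:basic}(b). Part (b) is trivial for $L=V^*$. Otherwise, if there are $c$ classes, then at least $2c-N$ of them are singletons. So $\tau_S(L)\le2(N-c)$, and we use Lemma~\ref{lem:basic}(c). For (c), note that $L$ together with at most $\lfloor t/2\rfloor$ classes spans a proper subspace. By (a), fewer than $\lfloor t/2\rfloor$ classes have more than $q$ points. Now apply (a) to the span of $L$ and all these classes.
\end{proof}

Given $T\subseteq S$ with $|T|\le2\rho tq$, we always write $R$ for a random subset of $T$ containing each point independently with probability $20\ell/q$. Thus $\EE|R|\le40\ell\rho t$. For small $F$, part (b) above gives $\EE B(\spn{F\cup R})=O(\rho N)$. We need slightly more. The gain comes from the fact that class sizes multiply when independent random subspaces are added.

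\begin{lemma}\label{lem:large}
If $F\subseteq T\subseteq S$, $|T|\le2\rho tq$ and $|F|\le\rho^{3/2}t$, then $\EE B(\spn{F\cup R})=o(\rho N)$.
\end{lemma}

\begin{proof}
Let $k$ be the largest even integer not exceeding $1/(200\ell\rho)$, and let $R_1,\dots,R_k$ be independent copies of $R$. Put
\[
L_i=\spn{F\cup R_i},\qquad L_{<i}=L_1+\dots+L_{i-1},\qquad D_i=L_i\cap L_{<i},\qquad L^*=L_1+\dots+L_k.
\]
The sum of the $|R_i|$ is binomial with mean at most $t/5$. By Chebyshev's inequality, $\dim L^*\le t/2$ holds with probability $1-O(1/t)=1-O(\eps)$. In particular $\EE|S\cap L^*|=O(\eps tq)$.

The dimension of $D_i$ is at most $|F|$ plus the number of $s\in R_i$ that lie in $L_{<i}+\spn{R_i\setminus\{s\}}$. For a given $s$, this last condition is independent of the event $s\in R_i$, and it implies $s\in L^*$. Hence
\begin{equation}\label{eq:D}
\EE\dim D_i\le|F|+\frac{20\ell}q\,\EE|S\cap L^*|=O(\rho^{3/2}t).
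\end{equation}

We define a random walk $s_0,\dots,s_k$ on $S$. The point $s_0$ is uniform and independent of the sets $R_i$. If $s_{i-1}$ lies in a large class modulo $L_i$, then step $i$ is called a \textit{jump} and $s_i$ is chosen uniformly from this class. Otherwise $s_i=s_{i-1}$. Conditionally on all the sets $R_j$, every $s_i$ is uniform on $S$. Put $h=3\ell$, so that $r^h\ge q^3$. A \textit{run} is a sequence of $h$ jumps with no further jump between them. We estimate the expected number of runs in two ways.

Call step $i$ \textit{spoiled} if $s_{i-1}$ is tied in $S$ modulo $D_i$, or lies in $L^*$, or has more than $q$ points in its class modulo $L^*$. By Lemma~\ref{lem:classes} and \eqref{eq:D}, this has probability $O(\rho^{3/2})$. A jump belongs to at most $h$ runs. So the expected number of runs containing a spoiled jump is $O(hk\rho^{3/2})=o(1)$.

Next fix all the sets $R_j$, two indices $i<i'$, and the point $s_{i-1}$. Consider the trajectories $s_{i-1},\dots,s_{i'}$ that form a run with first jump $i$, last jump $i'$ and no spoiled jump. They stay in the class of $s_{i-1}$ modulo $L^*$, which has at most $q$ points.

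We claim that such a trajectory is determined by its endpoint. Suppose that two of them agree at time $j\ge i$, and let $y,y'$ be their positions at time $j-1$. If $s_j$ is not in a large class modulo $L_j$, then $y=y'=s_j$. Otherwise step $j$ is a jump for both. Then $y$ and $y'$ lie in one class modulo $L_j$, and both lie in the class of $s_{i-1}$ modulo $L_{<j}$. So $y'-\lambda y\in L_j$ and $y'-\lambda'y\in L_{<j}$ for some scalars $\lambda,\lambda'$. As $y\notin L^*$, we have $\lambda=\lambda'$. Hence $y$ and $y'$ lie in one class modulo $D_j$. The jump is not spoiled, so $y=y'$, and the claim follows by backward induction.

Each of these at most $q$ trajectories has probability at most $r^{-h}$. Therefore the expected number of runs without a spoiled jump is at most $k^2qr^{-h}=o(1)$. Altogether, the expected number of runs is $o(1)$.

For a lower bound we do not condition on the sets $R_j$, and we continue the walk indefinitely with new copies of $R$. It is then a homogeneous Markov chain. Let $K(s,s')$ be the probability that a step from $s$ is a jump to $s'$. This kernel is symmetric. Put $p(s)=\sum_{s'}K(s,s')$, and let $\bar p=\EE B(\spn{F\cup R})/N$ be the average of $p$. We may assume $\bar p>0$.

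A given step $i\le k/2$ is a jump with probability $\bar p$. Condition on this event, and let $y_1,y_2,\dots$ be the positions after this jump and the following ones. By the symmetry of $K$, each $y_j$ has distribution $p(s)/(N\bar p)$. So $p(y_j)<\bar p/(2h)$ has probability at most $1/(2h)$, and with probability at least $1/2$ we have $p(y_j)\ge\bar p/(2h)$ for all $j<h$. Given the sequence $(y_j)$, the waiting times between the jumps are independent geometric variables with parameters $p(y_j)$. If the first $h-1$ of them are at most $\lfloor k/(2h)\rfloor$, then a run starts at step $i$ and ends by step $k$. Thus the expected number of runs is at least
\[
\frac{k\bar p}4\left(1-e^{-k\bar p/(8h^2)}\right)^h.
\]
Since this is $o(1)$, we get $k\bar p=o(1)$, that is, $\bar p=o(\rho)$.
\end{proof}

We get rid of the small classes by passing to a sparse subset of $S$. Call $T\subseteq S$ \textit{typical} if $\bigl||T|-\rho N\bigr|\le\eps tq$ and every proper subspace $L$ spanned by points of $S$ satisfies
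\begin{equation}\label{eq:typical}
\tau_T(L)\le\rho B(L)+\rho^{3/2}\tau_S(L)+3\eps tq.
\end{equation}
A typical set has between $\rho tq/2$ and $2\rho tq$ points.

\begin{lemma}\label{lem:typical}
If $T$ contains each point of $S$ independently with probability $\rho$, then $T$ is typical with probability at least $1-e^{-t}$. If $T$ is a fixed typical set and $F\subseteq T$, then
\begin{equation}\label{eq:tied}
\EE\,\tau_T(\spn{F\cup R})=o(q|F|+\rho^2tq).
\end{equation}
\end{lemma}

\begin{proof}
Fix a proper subspace $L$. It contains at most $2\eps tq$ points of $T$. To count the other tied points, take the indicator of $s\in T$ for each $s$ in a large class, and the number of tied points of $T$ in each remaining class. These are at most $N$ independent variables with values in $[0,r]$. Their sum has expectation at most $\rho B(L)+\rho^2r\tau_S(L)$. By Hoeffding's inequality, \eqref{eq:typical} fails with probability at most
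\[
\exp\left(-\frac{2(\eps tq)^2}{Nr^2}\right)\le\exp(-\eps^2\rho tq)\le\exp(-t\sqrt q).
\]
The same bound applies to each tail of $|T|$. At most $\sum_{j\le t}\binom Nj\le(6q)^t$ subspaces have to be considered, and the first statement follows.

Now let $T$ be typical and put $L=\spn{F\cup R}$, so that $\EE\dim L\le|F|+O(\rho t)$. By \eqref{eq:typical} and Lemma~\ref{lem:classes}(b) we have $\tau_T(L)=O(\rho q\dim L+\eps tq)$, and this is also true for $L=V^*$. If $|F|>\rho^{3/2}t$, we obtain $\EE\tau_T(L)=O(\rho^{1/2}q|F|)$. If $|F|\le\rho^{3/2}t$, then $L=V^*$ has probability $O(\eps)$. In this case \eqref{eq:typical} and Lemmas~\ref{lem:classes}(b) and~\ref{lem:large} give
\[
\EE\tau_T(L)=o(\rho^2tq)+O(\rho^{5/2}tq)+O(\eps tq)=o(\rho^2tq).\qedhere
\]
\end{proof}

Call $J\subseteq T$ \textit{tangled} if every $s\in J$ is tied in $T$ modulo $\spn{J\setminus\{s\}}$. These are the sets that appear in the error term.

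\begin{lemma}\label{lem:tangled}
If $T$ is typical, then
\[
\sum_{J\subseteq T\ \mathrm{tangled}}(5/q)^{|J|}\le\exp(o(\rho^2t)).
\]
\end{lemma}

\begin{proof}
The sets with $|J|\ge n$ contribute at most $\sum_{j\ge n}(10\rho t)^j/j!\le1$. Let $J$ be tangled with $|J|<n$, and let $I\subseteq J$ be a basis of $\spn J$. Then $I$ is tangled too. Indeed, if $s\in I$ were free modulo $\spn{I\setminus\{s\}}$, then $\spn{J\setminus\{s\}}=\spn{I\setminus\{s\}}$, and $J$ would not be tangled. By Lemma~\ref{lem:classes}(a), summing over $J\setminus I\subseteq S\cap\spn I$ costs a factor of at most $(1+5/q)^{2\eps tq}\le e^{10\eps t}$. So it is enough to bound the sum over linearly independent tangled sets $I$.

Let $I$ be such a set. The \textit{support} of $y\in\spn I$ is the set of elements of $I$ with nonzero coefficient in $y$. Start with $E=F=\emptyset$. As long as some $y\in T\cap\spn I$ has at least $\ell$ elements of its support outside $F$, add $y$ to $E$ and its support to $F$. We end with a \textit{core}. By this we mean a pair $(E,F)$ such that $F\subseteq T$ is independent, $E\subseteq T\cap\spn F$, the supports of the points of $E$ cover $F$, and $|F|\ge\ell|E|$.

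For a given $F$ and any $W\subseteq T$, call $s\in W$ \textit{anchored in $W$} if $s$ is tied in $T$ modulo $\spn{F\cup G}$ for some $G\subseteq W\setminus\{s\}$ with $|G|<\ell$. Every $s\in I\setminus F$ is anchored in $I\setminus F$. To see this, note that $s$ lies in the support of some $y\in T\setminus\{s\}$ because $I$ is tangled, and let $G$ be this support minus $F\cup\{s\}$. The lemma therefore follows from the next two claims.

\begin{claim}\label{clm:short}
Fix $F\subseteq T$. The sum of $(5/q)^{|W|}$ over the sets $W\subseteq T$ all of whose points are anchored in $W$ is at most $2^{|F|}\exp(o(\rho^2t))$.
\end{claim}

\noindent\textit{Proof of Claim.}
Let $Y(W)$ be the number of points anchored in $W$. This is an increasing function of $W$. A given $W$ is contained in $R$ with probability $(20\ell/q)^{|W|}$. So our sum is at most
\[
\EE\left(1+\frac1{4\ell}\right)^{Y(R)}\le\EE e^{Y(R)/(4\ell)}.
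\]
We bound the moments of $Y(R)$ in the manner of Janson, Oleszkiewicz and Ruci\'nski \cite{JOR}.

Fix any $W\subseteq T$. If $s\in R\setminus W$ is anchored in $W\cup R$, then $s$ is tied modulo $\spn{F\cup W\cup(R\setminus\{s\})}$. The latter event is independent of the event $s\in R$. So \eqref{eq:tied} gives
\begin{equation}\label{eq:Y}
\EE Y(W\cup R)\le|W|+\frac{20\ell}q\,\EE\,\tau_T(\spn{F\cup W\cup R})\le2|W|+\kappa,
\end{equation}
where $\kappa=|F|+o(\rho^2t)$ is positive and does not depend on $W$.

Let $s_1,\dots,s_m\in T$. The event that all of them are anchored in $R$ says that $R$ contains a member of some list $W_1,W_2,\dots$ of sets of size at most $m\ell$. Split this event according to the first $W_j$ contained in $R$. Given $W_j\subseteq R$, the event that $R$ contains no earlier member is decreasing in the remaining points. By Harris's inequality \cite{H}, an increasing and a decreasing function of independent variables have nonpositive covariance. Hence the conditional expectation of $Y(R)$ on the $j$th part is at most $\EE Y(W_j\cup R)$, which is at most $2m\ell+\kappa$ by \eqref{eq:Y}. Summing over $j$ and over $s_1,\dots,s_m$, we get
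\[
\EE Y(R)^{m+1}\le(2m\ell+\kappa)\,\EE Y(R)^m.
\]
By the binomial series,
\[
\EE e^{Y(R)/(4\ell)}\le\sum_{m\ge0}\frac1{2^mm!}\prod_{i=0}^{m-1}\left(i+\frac\kappa{2\ell}\right)=2^{\kappa/(2\ell)}\le2^\kappa,
\]
as required.\hfill$\blacksquare$

\begin{claim}\label{clm:long}
The sum of $(10/q)^{|F|}$ over all cores $(E,F)$ is at most $\exp(O(\rho^3t))$.
\end{claim}

\noindent\textit{Proof of Claim.}
Draw $n$ points of $T$ independently and uniformly. Let $F\subseteq T$ be an independent set of size $m$. First choose the positions of its elements, and then expose the other points one at a time using Lemma~\ref{lem:classes}(a). This shows that the $n$ points form a basis containing $F$ with probability at least
\[
\frac{n(n-1)\cdots(n-m+1)}{|T|^m}\left(1-\frac{2\eps tq}{|T|}\right)^n\ge(2e\rho q)^{-m}\exp(-O(\rho^3t)).
\]
Here we used $n(n-1)\cdots(n-m+1)\ge(n/e)^m$ and $\eps/\rho=\rho^3$.

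For a fixed $E$, a basis contains at most one $F$ for which $(E,F)$ is a core, since $F$ must be the union of the supports of the points of $E$ in that basis. So these events are disjoint. As $|F|\ge\ell|E|$, it follows that
\[
\sum_{F:\ (E,F)\ \mathrm{core}}(10/q)^{|F|}\le(20e\rho)^{\ell|E|}\exp(O(\rho^3t)).
\]
The sum of $(20e\rho)^{\ell|E|}$ over all $E\subseteq T$ is at most $(1+O(q^{-2}))^N=\exp(O(t/q))$, and $1/q\le\rho^3$.\hfill$\blacksquare$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $z$ be a complex number with $|1+z|=1$. For $T\subseteq S$, let $Z_T(v)$ be the number of forms of $T$ vanishing at $v$. We first show that every typical $T$ satisfies
\begin{equation}\label{eq:gen}
\left|\EE(1+z)^{Z_T}\right|\le\exp\left(\rho t\re z+o(\rho^2t)\right).
\end{equation}

We expand by external activity, following Tutte \cite{T}. Order $T$ linearly. For an independent set $I\subseteq T$, let $\Ext(I)$ consist of the points $y\in T\setminus I$ that are spanned by the elements of $I$ preceding $y$. The subsets of $T$ whose greedy basis is $I$ are exactly those between $I$ and $I\cup\Ext(I)$. Put $w(I)=(1+z)^{|\Ext(I)|}$ for independent $I$, and $w(I)=0$ for dependent $I$. Then $|w(I)|\le1$ and
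\[
\EE(1+z)^{Z_T}=\sum_{J\subseteq T}z^{|J|}q^{-\dim\spn J}=\sum_{I\subseteq T}(z/q)^{|I|}w(I).
\]
Define $\Delta(J)=\sum_{I\subseteq J}(-1)^{|J\setminus I|}w(I)$. Then $|\Delta(J)|\le2^{|J|}$ and $w(I)=\sum_{J\subseteq I}\Delta(J)$. Hence
\[
\EE(1+z)^{Z_T}=\left(1+\frac zq\right)^{|T|}\sum_{J\subseteq T}\left(\frac z{q+z}\right)^{|J|}\Delta(J).
\]

Suppose that $s\in J$ is free in $T$ modulo $\spn{J\setminus\{s\}}$. Then it is free modulo the span of every subset of $J\setminus\{s\}$. So adding $s$ to a set $I\subseteq J\setminus\{s\}$ changes neither its independence nor $\Ext(I)$. Therefore $w(I\cup\{s\})=w(I)$, and $\Delta(J)=0$. Only tangled sets remain in the sum. Since $2|z/(q+z)|\le5/q$ and $|1+z/q|^{|T|}=\exp(\rho t\re z+O(\eps t))$, Lemma~\ref{lem:tangled} gives \eqref{eq:gen}.

Now let $T$ be random as in Lemma~\ref{lem:typical}. For each $v$, the average of $(1+z)^{Z_T(v)}$ over $T$ is $(1+\rho z)^{Z(v)}$. The sets that are not typical contribute at most $e^{-t}\le\exp(\rho t\re z)$ in absolute value. As $\rho^2t\to\infty$, we obtain
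\[
\left|\EE(1+\rho z)^Z\right|\le\exp\left(\rho t\re z+o(\rho^2t)\right).
\]

By Lemma~\ref{lem:basic}(a), the function $f(z)=\EE(1+\rho z)^{Z-t}$ is a polynomial. On the circle $|1+z|=1$ we have $|1+\rho z|\le1$, and so $|f(z)|\le1$. Moreover,
\[
t\ln|1+\rho z|=\rho t\re z-\tfrac12\rho^2t\re(z^2)+O(\rho^3t).
\]
For $z=e^{i\theta}-1$ we have $\frac12\re(z^2)=-\cos\theta\,(1-\cos\theta)$. Thus the last two displays yield
\[
\ln|f(z)|\le-\rho^2t\bigl(\cos\theta\,(1-\cos\theta)-o(1)\bigr).
\]
This is at most $-\rho^2t/5$ for $\pi/4\le\theta\le\pi/3$, which is a fraction $1/24$ of the circle. The function $\ln|f|$ is subharmonic, so its value at the centre satisfies
\[
\ln f(-1)\le-\rho^2t/120.
\]
On the other hand, $\EE(Z-t)\le\eps t$, and convexity gives
\[
f(-1)=\EE(1-\rho)^{Z-t}\ge(1-\rho)^{\eps t}\ge\exp(-2\rho^5t).
\]
For large $q$ these two inequalities contradict each other.
\end{proof}

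\begin{recall}{thm:strong}
For every $\gamma>0$ there is a $q_0$ such that for all $q\ge q_0$ and all $n\ge3$ we have $\sigma(n,q)\ge(n-1)(q+q^{1-\frac1{n-1}-\gamma})$.
\end{recall}

\begin{proof}
We may assume $\gamma<1/2$. Put $\beta=\gamma/3$. If $t\ge q^\beta$, apply Theorem~\ref{thm:high}. If $2\le t<q^\beta$, then Lemma~\ref{lem:low} gives
\[
\frac{\sigma(n,q)}t-q\ge2^{-11}t^{-2}q^{1-1/t}-1\ge2^{-11}q^{1-1/t-2\beta}-1\ge q^{1-1/t-\gamma}
\]
as soon as $q^\beta\ge2^{12}$.
\end{proof}

\section{Remarks}

The main open problem is the leading constant. When $n$ and $q$ are both large, we still know only that $M(n,q)/(nq)$ and $\sigma(n,q)/(nq)$ lie between $1-o(1)$ and $2+o(1)$. Fancsali and Sziklai \cite{FSz} showed that a strong blocking set made of lines needs about $3n/2$ lines if $q$ is large. Is there an absolute constant $c>0$ such that $\sigma(n,q)\ge(1+c)nq$ for all large $n$? The proof of Theorem~\ref{thm:high} does not answer this, because it needs $\rho$ to tend to zero.

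We have not proved Theorem~\ref{thm:strong} for $M(n,q)$ when $n$ grows with $q$. Its proof uses only the three properties in Lemma~\ref{lem:basic}, but the arguments for (a) and (b) do not work for separating systems. Theorem~\ref{thm:transfer} overcomes this in fixed dimension. To do the same in general, it would be enough to show that $\sigma(n,q)-M(n,q)\le nq^{1-c}$ for some constant $c>0$.

Finally, we do not know whether the exponent in Theorem~\ref{thm:fixed} is attained for any $n\ge5$. It would be, if for infinitely many $r$ one could find $n-1$ subgeometries of order $r$ in $\PG(n-1,r^{n-1})$ whose union is a strong blocking set, as is the case for $n=3$ and $n=4$.

\end{document}
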